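# Inconsistency and asymptotic normality of Quasi-Maximum Likelihood Estimators for EGARCH(p,q) processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian Quasi-Maximum Likelihood Estimator (QMLE) is studied for EGARCH($p,q$) processes with coefficients of arbitrary signs. On a large enough compact subset of the stationarity region, the global maximizer of the quasi-likelihood is inconsistent, even for Gaussian innovations. A penalty which stays bounded at the true parameter removes this defect. The penalized QMLE, computed over the whole parameter space, is strongly consistent as soon as one Lyapunov exponent at the true parameter is negative. It is asymptotically normal under an explicit contraction condition, which is also necessary for the information matrix to be finite. No uniform invertibility condition is required.

## 1. Introduction

This paper deals with likelihood estimation for the exponential GARCH process of Nelson [10]. The series $X=(X_t,\ t\in\mathbb Z)$ solves

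$$X_t=e^{h_t/2}Z_t,\qquad h_t=\alpha^0+\sum_{j=1}^p\beta^0_jh_{t-j}+\sum_{j=1}^q\big(\gamma^0_jZ_{t-j}+\delta^0_j|Z_{t-j}|\big).\tag{1.1}$$

Here $p,q\ge1$, and the $Z_t$ are independent and identically distributed with mean $0$ and variance $1$. The parameter $\theta=(\alpha,\beta,\gamma,\delta)$ lies in $\mathbb R^d$, $d=1+p+2q$, and its true value is $\theta_0$. Put

$$B(z)=1-\sum_j\beta_jz^j,\qquad\gamma(z)=\sum_j\gamma_jz^j,\qquad\delta(z)=\sum_j\delta_jz^j.$$

The stationarity region $\Theta_{\rm st}$ is the set of $\theta$ for which $B$ has no zero in the closed unit disc. Throughout, $\theta_0\in\Theta_{\rm st}$ and $X$ is the causal stationary solution.

The log-volatility has to be rebuilt from the data. Let $m=\max(p,q)$ and regard $\beta,\gamma,\delta$ as vectors of $\mathbb R^m$ by adding zeros. Let $e_1$ be the first basis vector and $N$ the shift $(x_1,\dots,x_m)\mapsto(x_2,\dots,x_m,0)$. For $\vartheta=(\theta,s)\in\mathbb R^d\times\mathbb R^m$, the *filter* is

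$$s_1=s,\qquad g_t=e_1's_t,\qquad s_{t+1}=Ns_t+\alpha e_1+\beta g_t+(\gamma X_t+\delta|X_t|)e^{-g_t/2}.\tag{1.2}$$

For $t>m$, $g_t$ obeys the recursion in (1.1) with parameter $\theta$ and with $Z_u$ replaced by $X_ue^{-g_u/2}$. The vector $s$ encodes the starting values. The Gaussian log quasi-likelihood is $-Q_n/2$ plus a constant, where

$$Q_n(\vartheta)=\sum_{t=1}^n\ell_t(\vartheta),\qquad\ell_t(\vartheta)=g_t(\vartheta)+X_t^2e^{-g_t(\vartheta)}.\tag{1.3}$$

The QMLE minimizes $Q_n(\cdot,s)$ over a set $\Theta$.

Nelson assumed that the likelihood estimator is consistent and asymptotically normal. Whether this is true has remained open outside special cases, see [7, 9]. The obstacle is that (1.2) is not globally Lipschitz in the state. For $p=q=1$, Straumann and Mikosch [13] proved consistency on compact sets where a uniform version of the following condition holds:

$$0\le\beta<1,\quad\delta\ge|\gamma|,\quad\mathbb E\log\max\Big\{\beta,\ \tfrac12(\gamma X_0+\delta|X_0|)e^{-\alpha/(2(1-\beta))}-\beta\Big\}<0.\tag{1.4}$$

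Straumann [12] obtained asymptotic normality when $\beta=0$. The closest work is that of Wintenberger [14]. He showed that (1.4) need only hold pointwise, and proposed its empirical version as a constraint (see also [5]). He proved asymptotic normality under (1.4), $\mathbb EZ_0^4<\infty$ and the second condition in (4.1) below. Sufficient conditions for invertibility at higher orders are given in [9], and estimators that avoid the filter in [8, 15]. We know of no limit theorem for the QMLE that dispenses with a condition like (1.4), or that covers general orders and signs. Yet (1.4) fails for persistent volatilities, as Section 4 shows.

Our starting point is the idea of Bardet and Wintenberger [1]. They define the parameter set by an $\mathbb L^r$ contraction, which yields at once a causal stationary solution, its moments, and summable errors when the infinite past is truncated. The filter (1.2) does not contract globally, so we require the contraction only of its linearization along the true path. Their scheme then applies to an auxiliary filter which agrees with (1.2) near that path. The remaining work is to control the excursions of the actual filter away from it.

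The answer to Nelson's question has two parts. The global QMLE is inconsistent (Theorem 1). After a small penalization it is consistent (Theorem 2), and asymptotically normal whenever the information matrix is finite (Theorem 3). Theorem 4 treats a local maximizer of the unpenalized quasi-likelihood. These results are stated in Section 3, illustrated in Section 4 and proved in Section 5. We first set out the assumptions.

## 2. Notation and assumptions

We use the following conventions.

- $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm and $\|\cdot\|_\kappa$ the norm of $\mathbb L^\kappa$.
- $\mathcal F_t=\sigma(Z_u,\ u\le t)$. A sequence $(x_t)$ is *predictable* if $x_t$ is $\mathcal F_{t-1}$-measurable.
- $\mu=\mathbb E|Z_0|$. The constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line.
- $U_t$ is the $m\times d$ matrix such that $U_t\theta=\alpha e_1+\beta h_t+\gamma Z_t+\delta|Z_t|$.
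- $(s_t^0)$ is the stationary solution of $s^0_{t+1}=Ns_t^0+U_t\theta_0$, and $\vartheta_0=(\theta_0,s_1^0)$. Thus $s_t(\vartheta_0)=s_t^0$ and $g_t(\vartheta_0)=h_t$.

### 2.1. The parameter sets $\Theta(0)$ and $\Theta(2)$

The Jacobian of (1.2) with respect to the state is

$$A_t(\vartheta)=N+\Big(\beta-\tfrac12(\gamma X_t+\delta|X_t|)e^{-g_t(\vartheta)/2}\Big)e_1'.$$

Along the true path these matrices are independent and identically distributed:

$$A_t:=A_t(\vartheta_0)=N+\big(\beta^0-\tfrac12(\gamma^0Z_t+\delta^0|Z_t|)\big)e_1'.$$

Let $\lambda(\theta_0)=\inf_t t^{-1}\mathbb E\log\|A_t\cdots A_1\|$ be their top Lyapunov exponent. Next, put $b(z)=B(z)+\mu\delta(z)/2$ and define

$$\frac{\gamma(z)}{b(z)}=\sum_{k\ge1}\gamma_k^*z^k,\qquad\frac{\delta(z)}{b(z)}=\sum_{k\ge1}\delta_k^*z^k,\qquad a_k(\theta)=\tfrac14\operatorname{Var}\big(\gamma_k^*Z_0+\delta_k^*|Z_0|\big).$$

The two sets of interest are

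$$\Theta(0)=\{\theta\in\Theta_{\rm st}:\lambda(\theta)<0\},\qquad\Theta(2)=\Big\{\theta\in\Theta_{\rm st}:\sum_{k\ge1}a_k(\theta)<1\Big\}.$$

The condition $\lambda<0$ is local invertibility in the sense of Chan and Tong [6]. Sorokin [11] identified its role for EGARCH(1,1). Only $\theta_0$ will be required to lie in these sets.

The gradient of the log-volatility is defined by $\dot h_t'=e_1'\sum_{i<t}A_{t-1}\cdots A_{i+1}U_i$. When the series converges,

$$\dot h_t=V_t+\sum_{j=1}^m\big(\beta_j^0-\tfrac12(\gamma_j^0Z_{t-j}+\delta_j^0|Z_{t-j}|)\big)\dot h_{t-j},\tag{2.1}$$

where $V_t=(1,h_{t-1},\dots,h_{t-p},Z_{t-1},\dots,Z_{t-q},|Z_{t-1}|,\dots,|Z_{t-q}|)'$.

**Proposition 1.** *Assume that $1,Z_0,|Z_0|$ are linearly independent.*

1. *If $\theta_0\in\Theta(0)$, then $\mathbb E\|A_t\cdots A_1\|^\nu\le C\rho^t$ for some $\nu\in(0,1]$, and the series defining $\dot h_t$ converges a.s.*
2. *$\theta_0\in\Theta(2)$ if and only if $\theta_0\in\Theta(0)$ and $\mathbb E|\dot h_0|^2<\infty$. In that case $\mathbb E\|A_t\cdots A_1\|^2\le C\rho^t$.*

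### 2.2. Moment and identifiability conditions

**(M1)** $\mathbb E|\log Z_0^2|<\infty$.

**(M2)** $\mathbb EZ_0^4<\infty$ and $\mathbb E(\log Z_0^2)^2<\infty$.

**(Id)** If $v'V_0=0$ a.s., then $v=0$.

The logarithmic moments are finite when $Z_0$ has a density bounded near $0$. Condition (Id) implies the hypothesis of Proposition 1. It is needed for identifiability, since $X$ also solves (1.1) with parameter $\theta_0+v$ whenever $v'V_0=0$. By (2.1), it makes $J=\mathbb E[\dot h_0\dot h_0']$ positive definite when $\theta_0\in\Theta(2)$.

**Remark 2.1.** Suppose that $1,Z_0,|Z_0|$ are linearly independent, that at $\theta_0$ the polynomials $B,\gamma,\delta$ have no common zero, and that $(\beta^0_p,\gamma^0_q,\delta^0_q)\ne0$. Then (Id) holds. Indeed, in polynomial notation, $v'V_0=0$ gives $v_\beta\gamma+v_\gamma B=v_\beta\delta+v_\delta B=0$. Hence $(v_\beta,v_\gamma,v_\delta)=\pi\cdot(B,-\gamma,-\delta)$ for a polynomial $\pi$ with $\pi(0)=0$, and the degrees force $\pi=0$.

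### 2.3. The penalty

Run the recursion $P_1=I_m$, $P_{t+1}=A_t(\vartheta)P_tA_t(\vartheta)'+I_m$ alongside the filter, and put

$$R_t(\vartheta)=\operatorname{Tr}P_t+|\theta|^2+|s_t|^2+X_t^2e^{-g_t},\qquad\Pi_n(\vartheta)=\sum_{t=1}^nw_tR_t(\vartheta),\qquad w_t=e^{-\log^2t}.$$

The term $\operatorname{Tr}P_t$ measures how much the fitted path amplifies past errors. Let $\Theta$ be any closed set containing $\theta_0$, for instance $\mathbb R^d$. The *penalized QMLE* is a measurable choice of

$$\widehat\vartheta_n=(\widehat\theta_n,\widehat s_n)\in\operatorname*{Argmin}_{\Theta\times\mathbb R^m}\,(Q_n+\Pi_n).\tag{2.2}$$

Under (M1) the minimum is a.s. attained, because $\ell_t\ge1+\log X_t^2$ and $\Pi_n\ge|\vartheta|^2$. The criterion is smooth, and each evaluation takes $O(n)$ operations.

## 3. Asymptotic behavior of the estimators

### 3.1. Inconsistency of the global QMLE

**Theorem 1.** *Assume (Id) and $\mathbb E(\log Z_0^2)^2<\infty$. Let $L>|\theta_0|$, and let $s\in\mathbb R^m$ be such that $e_1's$ is in the support of $\log X_0^2$. There is a compact segment $\Theta^*\subset\Theta_{\rm st}$ such that, with positive probability,*

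$$\limsup_{n\to\infty}\frac1n\Big(\inf_{\theta\in\Theta^*}Q_n(\theta,s)-\inf_{|\theta|\le L,\ \bar s\in\mathbb R^m}Q_n(\theta,\bar s)\Big)<0.\tag{3.1}$$

*If the first infimum is also taken over the initial state, (3.1) holds almost surely.*

See Section 5.2 for the proof. On the event (3.1), the QMLE over any compact set containing $\Theta^*\cup\{\theta_0\}$ eventually has norm larger than $L$. It is therefore not even weakly consistent. For Gaussian innovations every $s$ is allowed, and the estimator is the conditional maximum likelihood estimator.

The cause is an unstable solution of (1.2) which depends on the future and keeps $g_t$ close to $\log X_t^2$. A similar effect is familiar for non-invertible moving averages with a fitted initial value.

### 3.2. Strong consistency

**Theorem 2.** *If $\theta_0\in\Theta(0)$ and (M1) and (Id) hold, then the penalized QMLE satisfies $\widehat\theta_n\to\theta_0$ a.s.*

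See Section 5.3 for the proof.

### 3.3. Asymptotic normality

Put $S_n=\sum_{t=1}^n(Z_t^2-1)\dot h_t$ and $\varepsilon_n=n^{-1/2}\log^7n$.

**Theorem 3.** *Assume that $\theta_0\in\Theta(2)$ is interior to $\Theta$, and that (M2) and (Id) hold. Then*

$$\sqrt n\,(\widehat\theta_n-\theta_0)=J^{-1}\frac{S_n}{\sqrt n}+o_P(1)\ \xrightarrow{\ \mathcal D\ }\ \mathcal N_d\big(0,(\mathbb EZ_0^4-1)J^{-1}\big).\tag{3.2}$$

By Proposition 1, $\Theta(2)$ is exactly the part of $\Theta(0)$ on which $J$ is finite. For Gaussian innovations the covariance $2J^{-1}$ is the inverse of the Fisher information, so the penalty costs nothing asymptotically. The limit law on $\Theta(0)\setminus\Theta(2)$ is not determined here.

The last result concerns the ordinary quasi-likelihood with a fixed initial state $s$. Let $E_s$ be the event that $s_t(\theta_0,s)-s_t^0\to0$.

**Theorem 4.** *Assume $\theta_0\in\Theta(2)$, (Id) and $\mathbb EZ_0^4<\infty$.*

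1. *If $\mathbb P(E_s)=1$, any minimizer of $Q_n(\cdot,s)$ over $\{|\theta-\theta_0|\le\varepsilon_n\}$ satisfies (3.2). In particular, with probability tending to one it is a local maximizer of the quasi-likelihood.*
2. *If $\beta_j^0\ge0$ and $\delta_j^0\ge|\gamma_j^0|$ for all $j$, and $0$ is in the support of $Z_0$, then $\mathbb P(E_s)=1$ for every $s$.*

Theorems 3 and 4 are proved in Sections 5.4 and 5.5. For $p=q=1$, invertibility at the true parameter, as in part 2, was studied in [11].

## 4. Examples

### 4.1. EGARCH(1,1) processes

Put $W=\gamma Z_0+\delta|Z_0|$. Within $\{|\beta|<1\}$, the sets $\Theta(0)$ and $\Theta(2)$ are given respectively by

$$\mathbb E\log|\beta-W/2|<0\qquad\text{and}\qquad\mathbb E(\beta-W/2)^2<1.\tag{4.1}$$

Theorem 3 thus keeps the moment condition of [14] and removes all of (1.4). In return it uses a penalty, and a logarithmic moment which excludes an atom of $Z_0$ at $0$. For Gaussian innovations the second condition in (4.1) reads

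$$\beta^2-\beta\delta\sqrt{2/\pi}+(\gamma^2+\delta^2)/4<1.\tag{4.2}$$

To compare the conditions, use $\max(\beta,x-\beta)\ge x/2$. At the true parameter, the expectation in (1.4) is then at least

$$\mathbb E\log(W/4)+\frac{\mu\delta}{2(1-\beta)}.$$

For fixed $\delta>|\gamma|$ this tends to $+\infty$ as $\beta\to1$. With Gaussian innovations it is already positive at $(\beta,\gamma,\delta)=(0.98,0,0.2)$, where the left side of (4.2) is about $0.81$. The point $(0.98,-0.15,0.12)$ violates $\delta\ge|\gamma|$, but the left side of (4.2) is about $0.88$. Theorem 3 covers both points.

### 4.2. EGARCH(p,q) processes with symmetric innovations

Let $Z_0$ be symmetric with $|Z_0|$ non-degenerate. By Section 5.1 and Parseval's identity, $\theta\in\Theta_{\rm st}$ belongs to $\Theta(2)$ if and only if $b$ has no zero in the closed unit disc and

$$\frac1{8\pi}\int_{-\pi}^{\pi}\frac{|\gamma(e^{i\omega})|^2+(1-\mu^2)|\delta(e^{i\omega})|^2}{|b(e^{i\omega})|^2}\,d\omega<1.$$

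For any $B$ without zeros in the closed disc, this holds for all small enough $\gamma$ and $\delta$, whatever the signs.

## 5. Proofs

The results are proved in the order in which they were stated. Besides the Azuma–Hoeffding inequality, we use three known facts.

- The uniform law of large numbers (ULLN), see [13]: averages of a stationary ergodic sequence of random continuous functions on a compact set converge uniformly a.s. to their mean, provided the supremum norm is integrable.
- The central limit theorem for stationary ergodic square-integrable martingale differences [4].
- The inequality of Bercu and Touati [2]: for square-integrable martingale differences $x_t$ and any $\tau\in\mathbb R$,

$$\mathbb E\exp\Big(\tau\sum_{t\le n}x_t-\frac{\tau^2}2\sum_{t\le n}\big(x_t^2+\mathbb E[x_t^2\mid\mathcal F_{t-1}]\big)\Big)\le1.\tag{5.1}$$

### 5.1. Proof of Proposition 1

1\. We argue as in [3]. Choose $k$ with $\mathbb E\log\|A_k\cdots A_1\|<0$. As $\nu\downarrow0$, the ratio $(\mathbb E\|A_k\cdots A_1\|^\nu-1)/\nu$ decreases to this expectation, so it is negative for some $\nu$. Submultiplicativity and independence give the geometric bound. The terms of the series for $\dot h_t$ then have summable moments of order $\nu$.

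2\. Write $A_t=\bar A+\eta_te_1'$, with $\bar A=\mathbb EA_t$ and $\eta_t=-\frac12(\gamma^0Z_t+\delta^0(|Z_t|-\mu))$. The companion form of $\bar A$ gives

$$\det(I-z\bar A)=b(z),\qquad\sum_{k\ge1}z^ke_1'\bar A^{k-1}x=\frac{\sum_jx_jz^j}{b(z)}.$$

Hence $a_k=\mathbb E(e_1'\bar A^{k-1}\eta_0)^2$. Let $(x_t)$ be a predictable square-integrable solution of $x_{t+1}=A_tx_t+x_*$, with $x_*$ constant, and put $y_t=e_1'x_t$. For $u<t$,

$$\mathbb E[y_t\mid\mathcal F_u]-\mathbb E[y_t\mid\mathcal F_{u-1}]=e_1'\bar A^{t-u-1}\eta_u\,y_u,\tag{5.2}$$

and this variable has variance $a_{t-u}\mathbb Ey_u^2$.

Suppose that $\theta_0\in\Theta(0)$ and $\dot h_0\in\mathbb L^2$. Take for $x_t$ the first column of $\sum_{i<t}A_{t-1}\cdots A_{i+1}U_i$, so that $x_*=e_1$ and $y_t$ is the $\alpha$-coordinate of $\dot h_t$. Since $N^m=0$, $x_t$ is square-integrable. By (5.2), $(\sum_ka_k)\mathbb Ey_0^2\le\operatorname{Var}y_0$. By (2.1), $b(1)\mathbb Ey_0=1$, so $\mathbb Ey_0\ne0$. Therefore $\sum_ka_k<1$.

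Conversely, let $\sum_ka_k<1$. The covariance matrix of $(Z_0,|Z_0|)$ is nonsingular, so $(\delta_k^*)$ is square-summable. The rational functions $\delta/b$ and $B/b=1-\mu\delta/(2b)$ thus have no pole in the closed unit disc. As $B$ has no zero there, neither has $b$. Hence $\|\bar A^k\|$ and $a_k$ decay geometrically.

Now take $x_*=0$ and $x_1$ deterministic. By (5.2),

$$\mathbb Ey_t^2=(e_1'\bar A^{t-1}x_1)^2+\sum_{u=1}^{t-1}a_{t-u}\mathbb Ey_u^2.$$

Choose $z>1$ with $\sum_ka_kz^k<1$ and $\sum_kz^k\|\bar A^k\|^2<\infty$. Multiplying by $z^t$ and summing over $t\le T$ bounds $\sum_{t\le T}z^t\mathbb Ey_t^2$ uniformly in $T$. Since $N^m=0$, we have $\mathbb E|x_t|^2\le C\sum_{j=1}^m\mathbb Ey_{t-j}^2$ for $t>m$. This gives $\mathbb E\|A_t\cdots A_1\|^2\le C\rho^t$, and hence $\lambda(\theta_0)<0$ and $\dot h_0\in\mathbb L^2$. ∎

### 5.2. Proof of Theorem 1

In this proof, put $y_t=\log X_t^2\in\mathbb L^2$ and $x_t=g_t-y_t$. Then

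$$\ell_t-1-y_t=x_t+e^{-x_t}-1\ge(x_t^2\wedge1)/3.$$

We bound the average of this quantity from below for $|\theta|\le L$, and then construct a parameter for which it is smaller.

**(i) Bounded parameters.** For $t>m$,

$$g_t=\alpha+\sum_j\beta_jg_{t-j}+\sum_j(\gamma_j\operatorname{sign}X_{t-j}+\delta_j)e^{-x_{t-j}/2}.$$

Let $p_t(\theta)=\alpha+\sum_j\beta_jy_{t-j}+\sum_j(\gamma_j\operatorname{sign}X_{t-j}+\delta_j)$. For $|\theta|\le L$ and any initial state, it follows that

$$(y_t-p_t(\theta))^2\wedge1\le C\sum_{j=0}^m(x_{t-j}^2\wedge1).$$

Since $p_t(\theta)-h_t$ is predictable, the left side has mean at least $\inf_x\mathbb E[(\log Z_0^2-x)^2\wedge1]$. This is positive because $|Z_0|$ is non-degenerate. The ULLN gives a constant $c_L>0$ such that

$$\liminf_n\ \inf_{|\theta|\le L,\ \bar s}\ \frac1n\sum_{t\le n}\big(\ell_t(\theta,\bar s)-1-y_t\big)\ge c_L\quad\text{a.s.}\tag{5.3}$$

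**(ii) A chain of intervals.** Fix $0<\eta\le\min(1/2,c_L/8)$ and let $a\ge68$. Let $\Theta^*$ consist of the parameters with

$$\alpha=-a,\qquad\beta_1=-\tfrac12,\qquad\delta_1=av,\qquad v\in[e^{-\eta},e^\eta],$$

all other coefficients being zero. Write $s^{(j)}$ for the coordinates of $s$, with $s^{(j)}=0$ for $j>m$. On $\Theta^*$,

$$x_{t+1}=\big(s^{(t+1)}-y_t/2-y_{t+1}\big)-x_t/2+a\big(ve^{-x_t/2}-1\big).\tag{5.4}$$

Put $H_t=\sum_{j\ge0}2^{-j}(1+|s|+|y_{t+j}|+|y_{t+j+1}|)$. This sequence is stationary, ergodic and square-integrable. It satisfies $2\le H_{t+1}\le2H_t$, and the first bracket in (5.4) has modulus at most $H_t-1$. Define $I_t=[-l_t^-,l_t^+]$ by

$$l_t^-=2\eta+2\log(1+17H_t/a),\qquad l_t^+=4\eta+6H_t\mathbf 1\{6H_t>a\eta\}.$$

Then $l_t^-\le H_t$ and $l_t^+\le8H_t$. For every $v\in[e^{-\eta},e^\eta]$, (5.4) and $1-e^{-\eta}\ge\eta/2$ give

$$\begin{aligned}x_t=-l_t^-&\ \Longrightarrow\ x_{t+1}\ge16H_t\ge l_{t+1}^+,\\x_t=l_t^+&\ \Longrightarrow\ x_{t+1}\le H_t-l_t^+/2-a\eta/2\le-2H_t\le-l_{t+1}^-.\end{aligned}\tag{5.5}$$

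For $x\in I_t$ we have $x+e^{-x}-1\le l_t^++e^{l_t^-}-1$. As $a\to\infty$, the mean of this bound tends to $4\eta+e^{2\eta}-1<8\eta$. Fix $a$ so large that the mean is less than $c_L$ and that the event

$$E=\{|e_1's-y_1|\le\eta,\ 68H_1\le a\eta\}$$

has positive probability. The latter is possible by the assumption on $s$.

**(iii) Choice of the parameter.** We use the nested interval argument of one-dimensional dynamics. On $E$, (5.4) gives $x_2\ge a\eta/4-H_1\ge16H_1$ at $v=e^\eta$, and $x_2\le-16H_1$ at $v=e^{-\eta}$. So the image of $C_2=[e^{-\eta},e^\eta]$ under the continuous map $v\mapsto x_2$ contains $I_2$.

Suppose that $C_t$ is a compact interval with $x_t(C_t)\supset I_t$. It has a compact subinterval $C_{t+1}$ with $x_t(C_{t+1})=I_t$. By (5.5) and the intermediate value theorem, $x_{t+1}(C_{t+1})\supset I_{t+1}$.

For $v\in\bigcap_tC_t$ we thus have $x_t\in I_t$ for all $t\ge2$. The ergodic theorem, applied to the bound in (ii), gives $\limsup_nn^{-1}\sum_{t\le n}(\ell_t-1-y_t)<c_L$. With (5.3), this proves (3.1) a.s. on $E$.

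If the initial state is free, fix $v=1$ and vary its first coordinate so that $x_1$ runs over $I_1$. The same induction then starts at $t=1$, and $E$ is not needed. ∎

### 5.3. Proof of Theorem 2

Put $\Delta_t(\vartheta)=s_t(\vartheta)-s_t^0$ and $D_t=e_1'\Delta_t=g_t-h_t$, and define

$$\mathcal D_n(\vartheta)=\sum_{t\le n}\big(D_t^2\wedge1\big),\qquad f(D,z)=D+z^2(e^{-D}-1).$$

Then $\ell_t(\vartheta)-\ell_t(\vartheta_0)=f(D_t,Z_t)$. We need two lemmas, whose proofs are in Section 5.6.

**Lemma 1.** *There is $R_0$, depending only on $p$ and $q$, with the following property. Let $R\ge\max(R_0,T)$ and $\max_{t\le T}R_t(\vartheta)\le R$. If $|\bar\vartheta-\vartheta|\le R^{-10}$, then for $t\le T$,*

$$|s_t(\bar\vartheta)-s_t(\vartheta)|+|\ell_t(\bar\vartheta)-\ell_t(\vartheta)|+|R_t(\bar\vartheta)-R_t(\vartheta)|\le R^{10}|\bar\vartheta-\vartheta|.$$

**Lemma 2.** *Under (Id), a.s. for $n$ large, $\mathcal D_n(\vartheta)\ge cn\,(|\theta-\theta_0|^2\wedge1)$ for all $\vartheta\in\mathbb R^{d+m}$.*

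**(i) Reduction to a grid.** By Proposition 1, $\sup_t\mathbb ER_t(\vartheta_0)^{\nu/2}<\infty$. Since $\sum_tw_t^{\nu/2}<\infty$, the variable $\Pi^0=\sup_n\Pi_n(\vartheta_0)$ is a.s. finite. By (2.2),

$$\sum_{t\le n}f\big(D_t(\widehat\vartheta_n),Z_t\big)+\Pi_n(\widehat\vartheta_n)\le\Pi^0.\tag{5.6}$$

As $f(D,z)\ge1+\log z^2-z^2$, we get $\Pi_n(\widehat\vartheta_n)=O(n)$ a.s. Hence, for $n$ large,

$$\max_{t\le n}R_t(\widehat\vartheta_n)\le\bar R_n:=e^{2\log^2n}.\tag{5.7}$$

Let $\mathcal G_n$ be a deterministic $\bar R_n^{-12}$-net of the ball $\{|\vartheta|^2\le\bar R_n\}$, with at most $e^{C\log^2n}$ points. Let $\bar\vartheta_n\in\mathcal G_n$ be a point nearest to $\widehat\vartheta_n$. By Lemma 1, the values of $\ell_t$ and $D_t$ at these two points differ by at most $n^{-3}$ for $t\le n$.

**(ii) A minorant of $f$.** For a constant $M\ge2$, put

$$f_*(D,z)=\begin{cases}M-z^2,&D>M,\\f(D,z),&|D|\le M,\\f(-M,z)-|\log z^2|,&D<-M.\end{cases}$$

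Then $f_*\le f$. Only the case $D<-M$ needs checking. If $z^2e^M\ge1$, then $f(\cdot,z)$ decreases on $(-\infty,-M]$. Otherwise $f(-M,z)\le1-z^2$, and we use $f\ge1+\log z^2-z^2$.

By (M1), we can fix $M$ so large that

$$\bar f(D):=\mathbb Ef_*(D,Z_0)\ge(D^2\wedge1)/3.$$

Moreover $|f_*(D,Z_t)|\le CF_t\,(|D|\wedge1)$, where $F_t=1+Z_t^2+|\log Z_t^2|$. For deterministic $\vartheta$ the sequence $D_t(\vartheta)$ is predictable, so

$$M_n(\vartheta)=\sum_{t\le n}\big(f_*(D_t,Z_t)-\bar f(D_t)\big)$$

is a martingale. From (5.6) and (i), a.s. for $n$ large,

$$\tfrac13\mathcal D_n(\widehat\vartheta_n)+\Pi_n(\widehat\vartheta_n)\le\Pi^0+1+|M_n(\bar\vartheta_n)|.\tag{5.8}$$

**(iii) Conclusion.** Fix $L>0$, split $f_*(D_t,Z_t)$ according to whether $F_t\le L$, and center the two parts separately. The first martingale has bounded increments. By the Azuma–Hoeffding inequality, it exceeds $n^{2/3}$ in modulus somewhere on $\mathcal G_n$ with probability at most $2\exp(C\log^2n-cn^{1/3})$, which is summable. The second is bounded, uniformly in $\vartheta$, by

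$$C\sum_{t\le n}\big(F_t\mathbf 1\{F_t>L\}+\mathbb E[F_0\mathbf 1\{F_0>L\}]\big),$$

with $C$ independent of $L$. Letting $n\to\infty$ and then $L\to\infty$ gives $\max_{\mathcal G_n}|M_n|=o(n)$ a.s. By (5.8), $\mathcal D_n(\widehat\vartheta_n)=o(n)$, and Lemma 2 finishes the proof. ∎

### 5.4. Proof of Theorem 3

The next two lemmas carry out the scheme of [1] for an auxiliary filter. Both assume only $\theta_0\in\Theta(2)$, (Id) and $\mathbb EZ_0^4<\infty$. They are proved in Section 5.6.

**Lemma 3.** *There exist $r\in(0,1]$, $\kappa\in(2,4]$ and variables $K_{u,t}$, $u\le t$, which are functions of $Z_u,\dots,Z_{t-1}$ with $\|K_{u,t}\|_\kappa\le C\rho^{t-u}$. There also exist stationary ergodic predictable sequences of variables $Y_t\in\mathbb L^\kappa$ and of $C^2$ functions $\widetilde\Delta_t$ on $\mathcal U=\{|\theta-\theta_0|\le r\}$. They have the following properties.*

*(a) $|\widetilde\Delta_t(\theta)|\le|\theta-\theta_0|Y_t$. The function $\widetilde D_t=e_1'\widetilde\Delta_t$ has gradient $\dot h_t$ at $\theta_0$, and $\sup_{\mathcal U}(|\nabla\widetilde D_t|^2+\|\nabla^2\widetilde D_t\|)$ is integrable.*

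*(b) If $\theta\in\mathcal U$ and $|D_i(\vartheta)|\le r$ for $u\le i<t$, then*

$$|\Delta_t(\vartheta)-\widetilde\Delta_t(\theta)|\le K_{u,t}\,|\Delta_u(\vartheta)-\widetilde\Delta_u(\theta)|.$$

*(c) If in addition $|\Delta_t(\vartheta)|\le r$, then $R_t(\vartheta)\le K_{u,t}^2R_u(\vartheta)+R_t^*$, where $(R_t^*)$ is stationary, integrable and does not depend on $\vartheta$.*

Put $k_n=\lceil\log^3n\rceil$, $t_n=\lceil\log^{17}n\rceil$ and

$$\mathcal L_n=\{\vartheta:\ |\theta-\theta_0|\le\varepsilon_n,\ |\Delta_{t_n}(\vartheta)|\le n^{-1/4}\}.$$

We write w.h.p. for "with probability tending to one".

**Lemma 4.** *W.h.p., $|\Delta_t(\vartheta)|\le r/2$ for all $\vartheta\in\mathcal L_n$ and $t_n\le t\le n$. Uniformly on $\mathcal L_n$, with $v=\theta-\theta_0$,*

$$\sum_{t=t_n}^nf(D_t(\vartheta),Z_t)=-v'S_n+\frac n2v'Jv+o_P(1)\,(1+n|v|^2).$$

We show that $\widehat\vartheta_n\in\mathcal L_n$, and then compare it with the minimizer of this quadratic form. Write $\varepsilon=|\widehat\theta_n-\theta_0|$. Unless another argument is shown, $D_t$, $\Delta_t$, $\mathcal D_n$ and $\Pi_n$ are evaluated at $\widehat\vartheta_n$.

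**(i) A first rate.** Let $W_n(\vartheta)=\sum_{t\le n}F_t^2(D_t(\vartheta)^2\wedge1)$. By (M2), $\sup_\vartheta W_n(\vartheta)\le Cn$ w.h.p. For the increments of $M_n(\vartheta)$, the second sum in (5.1) is at most $CW_n(\vartheta)$.

Apply (5.1) and Markov's inequality for all $\vartheta\in\mathcal G_n$ and all $\tau=\pm2^{-j}$, $0\le j\le n$. W.h.p., for all these values,

$$|M_n(\vartheta)|\le|\tau|^{-1}\log^3n+C|\tau|W_n(\vartheta).$$

Choose $|\tau|$ of order $(1+W_n(\vartheta))^{-1/2}$, and note that $W_n(\bar\vartheta_n)\le W_n(\widehat\vartheta_n)+1$. With $x:=1+\mathcal D_n+\Pi_n$, inequality (5.8) gives, w.h.p.,

$$x\le C\log^3n\,\big(1+W_n(\widehat\vartheta_n)\big)^{1/2}.\tag{5.9}$$

In particular $x\le C\sqrt n\log^3n$. By Lemma 2, w.h.p.,

$$\varepsilon\le n^{-1/5},\qquad n\varepsilon^2\le Cx.\tag{5.10}$$

**(ii) Location of the excursions.** Let $\mathcal B=\{t\le n:|D_t|>r\}$, so that $\#\mathcal B\le x/r^2$. Call $t\le n$ *regular* if $t>k_n$ and $[t-k_n,t)$ does not meet $\mathcal B$.

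By Markov's inequality and a union bound, w.h.p.,

$$K_{u,t}\le e^{-5\log^2n}\quad\text{whenever }u\ge1\text{ and }u+k_n\le t\le n.\tag{5.11}$$

By (5.7), w.h.p. $|\Delta_u-\widetilde\Delta_u(\widehat\theta_n)|\le\bar R_n$ for all $u\le n$. Lemma 3 then gives

$$|\Delta_t|\le\varepsilon Y_t+1/n\quad\text{for every regular }t.\tag{5.12}$$

Call $u\le n$ a *source* if $u=1$ or $\varepsilon Y_u>r/2$. By (5.12), a regular point of $\mathcal B$ is a source. An irregular time either is at most $k_n$, or is preceded within $k_n$ steps by a point of $\mathcal B$. That point is in turn a source or irregular. Going backwards in this way, we find that

$$\text{every irregular }t\text{ lies in }[u,\,u+(\#\mathcal B+1)k_n]\text{ for some source }u.\tag{5.13}$$

**(iii) A nearly parametric rate.** For deterministic $y>0$ and $k\ge1$, put

$$T(y,k)=\sum_{u\le n}\mathbf 1\{u=1\text{ or }yY_u>r/2\}\sum_{t=u}^{u+kk_n}F_t^2.$$

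Since $Y_u$ is independent of $(F_t)_{t\ge u}$, we have $\mathbb ET(y,k)\le C(1+ny^\kappa)kk_n$. Apply Markov's inequality, with a factor $\log^3n$, to the $O(\log^2n)$ dyadic pairs $(y,k)\in[1/n,1]\times[1,2n+2]$. As $T$ is nondecreasing in both arguments, w.h.p.

$$T(y,k)\le C(1+ny^\kappa)\,k\log^6n\quad\text{for all }y\le1,\ k\le n+1.$$

Also $\sum_{t\le n}F_t^2(1+Y_t^2)\le Cn$ w.h.p., since $F_t$ and $Y_t$ are independent and square-integrable. Use (5.12) at regular times, (5.13) at the others, and then (5.10):

$$1+W_n(\widehat\vartheta_n)\le C(1+n\varepsilon^2)+T(\varepsilon,\#\mathcal B+1)\le C\log^6n\,\big(x+\varepsilon^{\kappa-2}x^2\big).$$

Substituting in (5.9),

$$x\le C\log^6n\,\big(\sqrt x+n^{-(\kappa-2)/10}x\big).$$

Since $\kappa>2$, the last term is absorbed by the left side. Thus, w.h.p.,

$$\mathcal D_n+\Pi_n\le\log^{13}n,\qquad\varepsilon\le\varepsilon_n.\tag{5.14}$$

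Now $n\varepsilon_n^\kappa\to0$, so w.h.p. the only source is $u=1$. By (5.13) and (5.14), $t_n$ is then regular. Hence $|\Delta_{t_n}|\le n^{-1/3}$ and $\widehat\vartheta_n\in\mathcal L_n$ w.h.p.

**(iv) Comparison.** Let $\theta_n^*=\theta_0+J^{-1}S_n/n$ and $\vartheta_n^*=(\theta_n^*,\widehat s_n)$. By the central limit theorem, $\sqrt n(\theta_n^*-\theta_0)$ has the limit law in (3.2). In particular, w.h.p. $\theta_n^*\in\Theta$ and $|\theta_n^*-\theta_0|\le\varepsilon_n$.

For $t\le t_n+k_n$, (5.14) gives $R_t(\widehat\vartheta_n)\le w_t^{-1}\log^{13}n\le n^{1/100}$ for $n$ large. By Lemma 1 with $R=n^{1/100}$, the values of $s_t$, $\ell_t$ and $R_t$ at $\vartheta_n^*$ and at $\widehat\vartheta_n$ differ by at most $n^{-1/3}$ for these $t$. Consequently $\vartheta_n^*\in\mathcal L_n$ w.h.p.

For $t_n+k_n<t\le n$, Lemma 4, Lemma 3(c) with $u=t_n$, and (5.11) give $R_t(\vartheta_n^*)\le1+R_t^*$. Since $\sum_tw_t(1+R_t^*)<\infty$ a.s., we obtain

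$$\Pi_n(\vartheta_n^*)\le\Pi_n(\widehat\vartheta_n)+o_P(1),\qquad\sum_{t<t_n}\big|\ell_t(\vartheta_n^*)-\ell_t(\widehat\vartheta_n)\big|=o_P(1).$$

By (2.2), the criterion at $\widehat\vartheta_n$ is no larger than at $\vartheta_n^*$. Apply Lemma 4 at both points and complete the square:

$$\frac n2(\widehat\theta_n-\theta_n^*)'J(\widehat\theta_n-\theta_n^*)\le o_P(1)\,\big(1+n|\widehat\theta_n-\theta_n^*|^2\big).$$

As $J$ is positive definite, $\sqrt n(\widehat\theta_n-\theta_n^*)\to0$ in probability. ∎

### 5.5. Proof of Theorem 4

1\. Note that $\widetilde\Delta_t(\theta_0)=0$, and that a.s. $K_{u,t}$ decays geometrically in $t$ for every $u$. On $E_s$, parts (b) and (c) of Lemma 3 apply to $(\theta_0,s)$ from some random time on. So $\Delta_t(\theta_0,s)$ decays geometrically and $R_t(\theta_0,s)=O(t)$ a.s.

Apply Lemma 1 with $T=t_n$ and $R=n^{1/100}$. For $n$ large, every $(\theta,s)$ with $|\theta-\theta_0|\le\varepsilon_n$ belongs to $\mathcal L_n$, and $\sum_{t<t_n}\ell_t(\theta,s)$ varies by $o(1)$ over this ball. Lemma 4 and the comparison with $\theta_n^*$ made above give (3.2).

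2\. The sign conditions give $g_t\ge\alpha^0+\sum_j\beta_j^0g_{t-j}$ for $t>m$, with $\sum_j\beta_j^0<1$. So $(g_t)$ is bounded below along each path. The matrix $G=N+\beta^0e_1'$ has spectral radius less than one. By (1.2), $|s_t|$ is therefore at most a random constant times the finite stationary sequence $1+\sum_{j\ge1}\rho^j|X_{t-j}|$. Hence $\liminf_t|\Delta_t|<\infty$ a.s.

At $\theta_0$ the error is a Markov chain:

$$\Delta_{t+1}=G\Delta_t+(\gamma^0Z_t+\delta^0|Z_t|)(e^{-D_t/2}-1).$$

Choose $L_0\ge1$ with $\mathbb P(\sup_tK_{u,t}\le L_0)\ge1/2$ for all $u$. If $|\Delta_u|\le r/L_0$, then Lemma 3(b) and induction show that $\Delta_t\to0$ with conditional probability at least $1/2$.

For any $L$, a long enough run of small enough innovations maps $\{|\Delta|\le L\}$ into $\{|\Delta|\le r/L_0\}$, and such a run has positive probability. So $\mathbb P(E_s\mid\mathcal F_{t-1})$ is bounded below on $\{|\Delta_t|\le L\}$ by a positive constant depending only on $L$. Lévy's zero–one law gives $\mathbb P(E_s)=1$. ∎

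### 5.6. Proofs of the lemmas

**Proof of Lemma 1.** Let $\Phi_{u,t}=A_{t-1}(\vartheta)\cdots A_u(\vartheta)$, with $\Phi_{t,t}=I_m$. Then $P_t=\sum_{u=1}^t\Phi_{u,t}\Phi_{u,t}'$, so $\|\Phi_{u,t}\|\le\sqrt R$.

Put $\eta=|\bar\vartheta-\vartheta|$ and $x_t=s_t(\bar\vartheta)-s_t(\vartheta)$. Within distance one of $(\theta,s_t(\vartheta))$, the first two derivatives of the map in (1.2) are at most $CR$. In that range,

$$|x_{t+1}-A_t(\vartheta)x_t|\le CR(\eta+|x_t|^2).$$

Iterating, and taking $R_0$ large, we get $|x_t|\le R^3(\eta+\max_{u<t}|x_u|^2)$. By induction $|x_t|\le2R^3\eta$, so the path stays in the range considered.

It follows that $\ell_t$, $A_t$ and the last three terms of $R_t$ each change by at most $R^5\eta$. Denoting by $\bar\Phi$ the products at $\bar\vartheta$, we have

$$\bar\Phi_{u,t}-\Phi_{u,t}=\sum_{i=u}^{t-1}\Phi_{i+1,t}\big(A_i(\bar\vartheta)-A_i(\vartheta)\big)\bar\Phi_{u,i}.$$

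A second induction gives $\|\bar\Phi_{u,t}\|\le2\sqrt R$ and $\|\bar\Phi_{u,t}-\Phi_{u,t}\|\le2R^7\eta$. Thus $\operatorname{Tr}P_t$ changes by at most $R^9\eta$. ∎

**Proof of Lemma 2.** For $t>m$,

$$D_t=(\theta-\theta_0)'V_t+\sum_{j=1}^m\Big(\beta_jD_{t-j}+(\gamma_jZ_{t-j}+\delta_j|Z_{t-j}|)(e^{-D_{t-j}/2}-1)\Big).$$

Write $\theta-\theta_0=\varepsilon v$ with $|v|=1$, and put $\xi_t=1+\sum_{j=1}^m|Z_{t-j}|$. If $|D_{t-j}|\le1$ for $0\le j\le m$, then $\varepsilon|v'V_t|\le C(1+\varepsilon)\xi_t\sum_{j=0}^m|D_{t-j}|$. Hence, in all cases,

$$(\varepsilon^2\wedge1)\Big(\frac{(v'V_t)^2}{\xi_t^2}\wedge1\Big)\le C\sum_{j=0}^m(D_{t-j}^2\wedge1).$$

The mean of the second factor on the left is continuous in $v$, and positive by (Id). Sum over $t$ and apply the ULLN on the unit sphere. ∎

**Proof of Lemma 3.** For $r\le1$, choose a smooth function $\chi$ such that $\chi(D)=e^{-D/2}-1$ on $[-r,r]$, $|\chi'+1/2|\le r$ on $\mathbb R$, and $\chi''$, $\chi'''$ are bounded. With $D=e_1'\Delta$, define

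$$\Psi_t(\theta,\Delta)=U_t(\theta-\theta_0)+N\Delta+\beta D+(\gamma Z_t+\delta|Z_t|)\chi(D).$$

Whenever $|D_t(\vartheta)|\le r$, we have $\Delta_{t+1}(\vartheta)=\Psi_t(\theta,\Delta_t(\vartheta))$, and $A_t(\vartheta)$ is the Jacobian $\partial_\Delta\Psi_t$ at that point.

Put $\zeta_t=1+|Z_t|$. On $\mathcal U\times\mathbb R^m$ we have $\|\partial_\Delta\Psi_t-A_t\|\le C_0r\zeta_t$, where $C_0$ depends only on $\theta_0$. Set $K_{t,t}=1$ and

$$K_{u,t}=\sup\big\{\|B_{t-1}\cdots B_u\|:\ \|B_i-A_i\|\le C_0r\zeta_i\text{ for all }i\big\}.$$

This is a global Lipschitz constant of $\Psi_{t-1}\circ\cdots\circ\Psi_u$, uniformly in $\theta\in\mathcal U$.

By Proposition 1, there is $k$ with $\mathbb E\|A_k\cdots A_1\|^2<1$. Since $K_{1,k+1}\le C\zeta_1\cdots\zeta_k\in\mathbb L^4$, dominated convergence provides $r>0$ and $\kappa>2$ with $\mathbb EK_{1,k+1}^\kappa<1$. Submultiplicativity and independence give $\|K_{u,t}\|_\kappa\le C\rho^{t-u}$.

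For a nonnegative stationary predictable sequence $x$, put

$$(\mathcal Kx)_t=\sum_{i<t}K_{i+1,t}\,\zeta_i\,x_i.$$

The three factors of each term are independent. So $\mathcal K$ preserves stationarity, predictability and membership of $\mathbb L^a$, for every $0<a\le\kappa$.

Let $\Delta_t^{(u)}(\theta)$ be the iterates of $\Psi$ started from $0$ at time $u$. Since $|\Psi_t(\theta,0)|\le C|\theta-\theta_0|\zeta_t(1+|h_t|)$, we have

$$|\Delta_t^{(u)}(\theta)|\le|\theta-\theta_0|Y_t,\qquad Y=C\mathcal K(1+|h|)\in\mathbb L^\kappa.$$

Also $|\Delta_t^{(u-1)}-\Delta_t^{(u)}|\le K_{u,t}|\Psi_{u-1}(\theta,0)|$, which is a.s. summable in $u$, uniformly on $\mathcal U$. As $u\to-\infty$, the iterates therefore converge to a stationary ergodic predictable solution $\widetilde\Delta_t$.

The derivatives of $\Delta_t^{(u)}$ in $\theta$ solve linear recursions with matrices $\partial_\Delta\Psi_t$. All partial derivatives of $\Psi_t$ of orders two and three are at most $C\zeta_t$. Hence the first three derivatives of $\Delta^{(u)}_t$ are bounded, uniformly in $u$ and $\theta$, by

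$$\begin{aligned}Y^{(1)}&=C\mathcal K(1+|h|+Y)\in\mathbb L^\kappa,\\Y^{(2)}&=C\mathcal K\big((1+Y^{(1)})^2\big)\in\mathbb L^{\kappa/2},\\Y^{(3)}&=C\mathcal K\big((1+Y^{(1)})^3+(1+Y^{(1)})Y^{(2)}\big)\in\mathbb L^{\kappa/3}.\end{aligned}$$

By the Arzelà–Ascoli theorem the convergence holds in $C^2(\mathcal U)$. At $\theta_0$ the iterates vanish, and their derivative is $\sum_{u\le i<t}A_{t-1}\cdots A_{i+1}U_i$. This proves (a).

In (b), both sequences follow the maps $\Psi_i$ between times $u$ and $t$, so the Lipschitz bound applies. In (c), $\operatorname{Tr}P_t\le K_{u,t}^2\operatorname{Tr}P_u+m\sum_{i\le t}K_{i,t}^2$. We may thus take

$$R_t^*=m\sum_{i\le t}K_{i,t}^2+C(1+|s_t^0|^2+Z_t^2).\qquad∎$$

**Proof of Lemma 4.** Since $n\varepsilon_n^\kappa\to0$, w.h.p. $\varepsilon_n\max_{t\le n}Y_t\le r/4$ and $\varepsilon_nY_{t_n}\le n^{-1/4}$. Moreover

$$n^{-1/4}\sum_{t\ge t_n}(1+Z_t^2)K_{t_n,t}\to0\quad\text{in }\mathbb L^1.\tag{5.15}$$

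By Lemma 3(b) and induction on $t$, w.h.p. we have, for all $\vartheta\in\mathcal L_n$ and $t_n\le t\le n$,

$$|\Delta_t(\vartheta)-\widetilde\Delta_t(\theta)|\le2n^{-1/4}K_{t_n,t}\le r/4,\qquad|\Delta_t(\vartheta)|\le r/2.$$

Put $\widetilde f_t(\theta)=\widetilde D_t(\theta)+Z_t^2\chi(2\widetilde D_t(\theta))$. This equals $f(\widetilde D_t(\theta),Z_t)$ when $|\widetilde D_t(\theta)|\le r/2$. By (5.15), and since $\varepsilon_n\sum_{t<t_n}(1+Z_t^2)Y_t=o_P(1)$, we have uniformly on $\mathcal L_n$

$$\sum_{t=t_n}^nf(D_t(\vartheta),Z_t)=\sum_{t=1}^n\widetilde f_t(\theta)+o_P(1).$$

At $\theta_0$, the function $\widetilde f_t$ vanishes and its gradient is $(1-Z_t^2)\dot h_t$. Its Hessian there is

$$(1-Z_t^2)\nabla^2\widetilde D_t(\theta_0)+Z_t^2\dot h_t\dot h_t',$$

which has mean $J$. On $\mathcal U$ the Hessian is bounded by $C(1+Z_t^2)\sup_{\mathcal U}(|\nabla\widetilde D_t|^2+\|\nabla^2\widetilde D_t\|)$, which is integrable by Lemma 3(a) and predictability. The ULLN, the continuity of the mean Hessian and Taylor's formula give the expansion. ∎
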